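# Covering Overlapping Point Patterns: A Phase Transition in Distributed Compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders observe Poisson processes of intensity $\lambda$ on $[0,T]$ that share a fraction $p$ of their points. Neither knows which points are shared. From their separate descriptions, a reconstructor must cover each pattern with a set of measure $DT$. Ignoring the overlap costs $2\lambda\ln(1/D)$ nats per second in total. We show that, for $p\le 1/5$ and every $D$, no code does better if and only if

$$p\le \frac{\sqrt{2D(1-D+D\ln D)}}{1-D}.$$

Correlation is thus of no use below a sharp threshold. For $p\le1/6$ we also find the minimum sum rate at every distortion, to within $O(\lambda p^2)$ uniformly in $D$. Above the threshold it is attained, to this accuracy, by quantizing and binning on time-slots of a particular positive length.

## I. Introduction

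Two encoders each observe a point pattern on $[0,T]$. Some points are seen by both, but neither can tell which. They describe their patterns separately to one reconstructor, which must produce a small covering-set for each. We ask how much rate the overlap saves.

Lapidoth, Malär and Wang [1] solved the problem for one encoder: a Poisson process of intensity $\lambda$ can be covered by a fraction $D$ of the time axis using $\lambda\ln(1/D)$ nats per second. They also showed that this rate falls by the factor $1-p$ if the reconstructor knows a fraction $p$ of the points, even when the encoder does not know which. That side-information is exact and free. Here it comes from a second encoder and must be paid for.

Our question is an instance of the two-encoder source-coding problem of Berger [2] and Tung [3]. Exact solutions are known for Gaussian sources with squared error [4] and under logarithmic loss [5]. Finite alphabets at low distortion are treated in [6]. For point processes, Shende and Wagner [7] solved a CEO problem under a distortion measure related to logarithmic loss. For covering-sets we know of no earlier two-encoder result. The evident bounds on the sum rate are $(2-p)\lambda\ln(1/D)$, from cooperating encoders, and $2\lambda\ln(1/D)$, from separate codes.

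For Gaussian sources, any nonzero correlation lowers the sum rate. We show that Poisson sources behave differently. There is a threshold $p^*(D)$, asymptotic to $\sqrt{2D}$ for small $D$, below which separate codes are exactly optimal and above which they are not. We prove this for all $D$ when $p\le1/5$, and hence for all $p$ when $D\le0.021$. Above the threshold we determine the saving, which is of order $p$ or more once $p/p^*(D)$ is bounded away from one, up to an error $O(p^2)$. The optimal schemes of [1] and [7] use time-slots whose length tends to zero. In our scheme that limit loses the entire saving.

The main work is a converse that holds for arbitrary codes. Its first step shows that a small genie message removes the effect of binning, so that each covering-set can be replaced by a function of one pattern alone. The second step reveals the points gradually and uses the fact that an encoder must treat shared and private points alike.

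Several ingredients are borrowed. Conditioning on the shared points follows Ozarow [8] and Wagner and Anantharam [9]. Charging for points one at a time resembles the intensity calculations of [7] and the lower bounds for filters in [10], [11]. Revealing a few symbols to stabilize a posterior is a pinning argument [12], and our use of the Efron–Stein inequality is in the spirit of [13].

Section II fixes notation. Section III establishes the threshold, and Section IV treats overlaps above it. Section V proves the lower bound used in both.

## II. Notation

Rates are in nats. Boldface letters denote point patterns, regarded as finite sets. Lebesgue measure is $\mu$, the binary entropy function is $H_{\mathrm b}$, and $(a)_+=\max(a,0)$. For $D\in(0,1)$ put

$$\Phi(z)=z-1-\ln z,\qquad \beta=\frac{1-D}{D},\qquad \gamma=\frac{\Phi(1/D)}{\beta^2},\qquad p^*(D)=\sqrt{2\gamma}.$$

This $p^*(D)$ is the expression in the abstract. The ratio

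$$\frac{\Phi(z)}{(z-1)^2}=\int_0^1\frac{1-t}{(1+t(z-1))^2}\,dt$$

decreases in $z$ and equals $1/2$ at $z=1$. Therefore $p^*$ increases with $D$, and for every $c\in[0,\gamma]$,

$$\Phi(z)\ge c(z-1)^2+\left(\tfrac12-c\right)(1-z)_+^2,\qquad 0\le z\le 1/D. \tag{1}$$

## III. Covering Two Overlapping Poisson Processes

Let $p\in(0,1)$. Let $\mathbf V_0,\mathbf V_1,\mathbf V_2$ be independent Poisson processes on $[0,T]$ of intensities $p\lambda$, $(1-p)\lambda$ and $(1-p)\lambda$. Encoder $i\in\{1,2\}$ observes $\mathbf X_i=\mathbf V_0\cup\mathbf V_i$ and sends a message $M_i$ taking at most $e^{TR_i}$ values. From $(M_1,M_2)$ the reconstructor forms measurable sets $A_1,A_2\subseteq[0,T]$.

The pair $(R,D)$ is *achievable* if, for every $\epsilon>0$ and all large $T$, some code has

$$R_1+R_2\le R+\epsilon,\qquad \mathsf E\,\mu(A_i)\le(D+\epsilon)T,\qquad \mathsf E\,|\mathbf X_i\setminus A_i|\le\epsilon T,\quad i=1,2.$$

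Let $R(D,\lambda,p)$ be the least such $R$. In our schemes the probability of missing even one point tends to zero, so the results also hold under that stricter criterion.

Some tolerance for error is necessary if the problem is to be of interest. With positive probability $\mathbf V_0$ is empty, and the patterns are then independent, with laws equivalent to their marginals. If misses are forbidden almost surely, as in [1], then $A_1$ must cover almost every pattern that is mapped to $M_1$, whatever $M_2$ is. Nothing can then be saved.

**Theorem 1.** *Let $D\in(0,1)$ and $\lambda>0$.*

1. *If $p>p^*(D)$, then $R(D,\lambda,p)<2\lambda\ln(1/D)$.*
2. *If $p\le p^*(D)$ and $p\le1/5$, then $R(D,\lambda,p)=2\lambda\ln(1/D)$.*

Since $p^*(0.021)<1/5$, the two cases cover every $p$ when $D\le0.021$. We first describe a scheme, then state a lower bound, and then compare the two.

*Scheme 1:* Cut $[0,T]$ into slots of length $w/\lambda$, where $w>0$ and $(1-D)e^w\le1$. In each slot let $X_i=1$ if $\mathbf X_i$ has a point there, and $X_i=0$ otherwise. Let $U_i$ be the logical OR of $X_i$ and an independent bit that is zero with probability $(1-D)e^w$. Then $\Pr[U_i=1]=D$.

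By the Berger–Tung theorem [14, Ch. 12], any sum rate per slot above

$$I(X_1;U_1)+I(X_2;U_2)-I(U_1;U_2)$$

lets the reconstructor recover, with probability tending to one, two sequences that are jointly typical with the sources under this law. Typical sequences contain no pair $(X_i,U_i)=(1,0)$. The set $A_i$ is the union of the slots where $U_i=1$.

**Lemma 1.** *Let $\kappa=(1-D)^2(e^{pw}-1)$ and $\varphi(t)=-e^{-t}\ln(1-(1-D)e^t)$. Then*

$$R(D,\lambda,p)\le\frac\lambda w\left(2\int_0^w\varphi(t)\,dt-\iota(\kappa)\right), \tag{2}$$

*where $\iota(0)=\iota'(0)=0$ and*

$$\iota''(t)=\frac1{D^2+t}+\frac1{(1-D)^2+t}+\frac2{D(1-D)-t}. \tag{3}$$

*Proof.* We have $I(X_i;U_i)=H_{\mathrm b}(D)-e^{-w}H_{\mathrm b}((1-D)e^w)$. This vanishes at $w=0$ and has derivative $\varphi(w)$. Also $\Pr[U_1=U_2=0]=(1-D)^2e^{pw}$, so $U_1$ and $U_2$ have covariance $\kappa$. The mutual information of two $\mathrm{Ber}(D)$ variables, as a function of their covariance, is $\iota$. ∎

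For $\omega\ge1$ define

$$\ell_\omega(z)=\begin{cases}\frac12\left(1-\ln\omega-z^2/\omega\right),&0\le z\le\sqrt\omega,\\[2pt] -\ln z,&z>\sqrt\omega.\end{cases}$$

**Lemma 2.** *Let $p<1/2$ and $\delta>0$. There exist $p'\in(0,p]$ and $D'\in[D,1)$, within $\delta$ of $p$ and $D$, and processes $Z_u,\tilde Z_u$, $u\in[0,1]$, with the following properties.*

*(a) $Z_u$ is a martingale, $0\le Z_u\le\tilde Z_u\le1/D'$, and $\mathsf E\tilde Z_u\le1$.*

*(b) $V(u)\triangleq\mathsf E(Z_u-1)^2=\sum_{k\ge0}a_ku^k$, with all $a_k\ge0$.*

*(c) For every continuous $\omega:[p',2p']\to[1,\infty)$,*

$$\frac{R(D,\lambda,p)}{2\lambda}+\delta\ge\ln\frac1{D'}+G,$$

*where*

$$G=\int_0^{p'}\mathsf E[-\ln\tilde Z_u]\,du+\int_{p'}^{2p'}\left(\mathsf E\,\ell_{\omega(u)}(Z_u)-\frac{V(2p')-V(u)}{2\omega(u)}\right)du+\int_{2p'}^1\mathsf E[-\ln Z_u]\,du.$$

*Proof.* See Section V. ∎

Lowering $p$ and raising $D$ preserves the hypotheses of our converses, and the bounds we derive are continuous in $(p,D)$. We may therefore drop the primes when applying Lemma 2, and let $\delta$ tend to zero at the end.

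*Proof of Theorem 1.* We have $\varphi(0)=\ln(1/D)$, $\varphi'(0)=\gamma\beta^2$ and $\iota''(0)=D^{-2}(1-D)^{-2}$. As $w\downarrow0$, the right-hand side of (2) is therefore

$$2\lambda\ln\frac1D+\frac{\lambda\beta^2w}{2}\left(p^*(D)^2-p^2\right)+O(w^2).$$

This proves the first statement.

For the second, two separate codes from [1] achieve $2\lambda\ln(1/D)$. It remains to prove $G\ge0$. Take $\omega\equiv1$ and $c=p^2/2\le\gamma$. Put

$$m=1-\mathsf EZ_u\ge0,\qquad W=\mathsf E(1-Z_{2p})_+^2.$$

Since $Z_u$ is a martingale, $m$ does not depend on $u$, and $\mathsf E(1-Z_u)_+^2$ is nondecreasing. We bound the three integrands using (1) and $-\ln z=1-z+\Phi(z)$.

For $u\le p$, note that $(\tilde z-1)^2\ge(z-1)^2-2(\tilde z-z)$ when $\tilde z\ge z\ge0$. Hence

$$\mathsf E[-\ln\tilde Z_u]\ge c\,\mathsf E(\tilde Z_u-1)^2\ge cV(u)-2cm.$$

For $p<u\le2p$, note that $\ell_1(z)=1-z-\frac12(1-z)^2$ when $z\le1$. Hence

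$$\mathsf E\,\ell_1(Z_u)\ge m+cV(u)-\left(\tfrac12+c\right)W.$$

For $u>2p$,

$$\mathsf E[-\ln Z_u]\ge m+cV(u)+\left(\tfrac12-c\right)W.$$

After integration, $m$ has coefficient $1-p-2cp$ and $W$ has coefficient $(1-2p)(\frac12-c)-p(\frac12+c)$. Both are positive for $p\le1/5$. Thus

$$\begin{aligned}G&\ge\frac{p^2}2\int_0^1V(u)\,du-\frac12\int_p^{2p}\bigl(V(2p)-V(u)\bigr)\,du\\&=\frac{p^2}2\sum_{k\ge0}\frac{a_k}{k+1}\Bigl(1-p^{k-1}\bigl((k-1)2^k+1\bigr)\Bigr).\end{aligned}$$

The term $k=0$ is nonnegative. For $k\ge1$ we have $(k-1)2^k+1\le5^{k-1}$, so the other terms are nonnegative too. ∎

The term $k=1$ vanishes identically. It corresponds to the short slots of Scheme 1, which is why the two bounds meet.

We do not settle the whole region $1/5<p\le p^*(D)$, and some restriction on $p$ is needed. For $D=1-e^{-2}$ and $p=0.95<p^*(D)$, Scheme 1 with $w=2$ has rate about $0.253\lambda$, while separate codes need about $0.291\lambda$.

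## IV. The Overlap Exceeds the Threshold

We next find the size of the saving. For $\tau>0$ let

$$\Gamma(\tau)=\max_{y\ge0}\left\{\int_0^1\ln(1+yv)\,dv-\tau y\right\},\qquad J(y)=\int_0^1\frac{v\,dv}{1+yv}.$$

The maximizer solves $J(y)=\min(\tau,1/2)$. So $\Gamma(\tau)=0$ exactly when $\tau\ge1/2$, and the maximizer always satisfies $\tau y\le1$. In particular,

$$0\le-\tau\,\Gamma'(\tau)\le1. \tag{4}$$

**Theorem 2.** *For all $p\le1/6$, $D\in(0,1)$ and $\lambda>0$,*

$$-12p^3\le\frac{R(D,\lambda,p)}\lambda-\left[2\ln\frac1D-p\,\Gamma\!\left(\frac{p^*(D)^2}{2p^2}\right)\right]\le p^2.$$

*Proof.* Write $\tau=\gamma/p^2$.

*Upper bound.* If $p\le p^*(D)$, separate codes suffice. Otherwise $D<0.02$, because $p^*(0.02)>1/6$. Then $\beta>49$ and $\gamma\beta=1-\beta^{-1}\ln(1/D)\ge0.92$.

Let $y$ attain $\Gamma(\tau)$, and use Scheme 1 with $w=y/(p\beta^2)$. Since $\tau y\le1$,

$$\beta w\le\frac p{\gamma\beta}\le1.09p<0.19.$$

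For $t\le w$, the number $q=(1-D)e^t$ thus satisfies $1-q\ge0.8D$, so the scheme is admissible. Moreover,

$$\varphi''(t)=e^{-t}\sum_{k\ge1}\frac{(k-1)^2}kq^k\le\frac{e^{-t}q^2}{(1-q)^2}\le2\beta^2.$$

Taylor's formula gives

$$\frac2w\int_0^w\varphi(t)\,dt\le2\ln\frac1D+\gamma\beta^2w+\frac23\beta^2w^2\le2\ln\frac1D+p\tau y+p^2.$$

As $D\le1/2$, each term of (3) is at least $D^2/(D^2+t)$ times its value at $t=0$. Integrating twice and using $\kappa\ge(1-D)^2pw$ yields

$$\iota(\kappa)\ge pw\int_0^1\ln(1+yv)\,dv.$$

Substituting both estimates in (2) proves the upper bound.

*Lower bound.* We first claim that

$$\ell_\omega(z)\ge\ell_\omega(1)+\frac{1-z}\omega-\Phi(z). \tag{5}$$

The difference of the two sides vanishes at $z=1$. For $z\le\sqrt\omega$ its derivative is $(z-1)(1/z-1/\omega)$, which has the sign of $z-1$. For larger $z$ its derivative is $1+1/\omega-2/z\ge0$. This proves (5).

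Put $\tau_1=(1-9p^2)\tau$, and choose $y\ge0$ with $J(y)=\min(\tau_1,1/2)$. Apply Lemma 2 with $\omega(u)=1+y(2p-u)/p$. A direct calculation gives

$$2\int_p^{2p}\ell_{\omega(u)}(1)\,du=-p\left(\int_0^1\ln(1+yv)\,dv-yJ(y)\right)=-p\,\Gamma(\tau_1).$$

The first integral in $G$ is nonnegative by Jensen's inequality. In the other two, the terms $\mathsf E(1-Z_u)$ are nonnegative and can be dropped.

The function $\mathsf E\Phi(Z_u)$ is nondecreasing, and it is integrable because $G$ is finite. Its integral over $[p,2p]$, which is lost in (5), is thus at most its integral over $[2p,3p]$. Using (1) on $[3p,1]$, we obtain

$$G\ge-\frac p2\Gamma(\tau_1)+\gamma\int_{3p}^1V(u)\,du-\frac12\int_p^{2p}\frac{V(2p)-V(u)}{\omega(u)}\,du.$$

We compare the last two terms coefficient by coefficient. The last one does not involve $a_0$. For $k\ge1$ use $(2p)^k-u^k\le k(2p)^{k-1}(2p-u)$, together with $k(k+1)(2p)^{k-1}\le2$, which holds for $p\le1/6$. This gives

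$$\frac12\int_p^{2p}\frac{(2p)^k-u^k}{\omega(u)}\,du\le\frac k2(2p)^{k-1}p^2J(y)\le\frac{\gamma(1-9p^2)}{k+1}\le\gamma\int_{3p}^1u^k\,du.$$

Hence $2G\ge-p\,\Gamma(\tau_1)$. Finally, (4) gives $\Gamma(\tau_1)-\Gamma(\tau)\le-\ln(1-9p^2)\le12p^2$. ∎

As $\tau\downarrow0$ we have $\Gamma(\tau)=\ln(1/\tau)-2+o(1)$. So, as $D\downarrow0$,

$$\frac{R(D,\lambda,p)}\lambda=(2-p)\ln\frac1D+2p\ln\frac ep+O(p^2)+o(1).$$

The first term is what cooperating encoders need. The second is the price of separating them, which has no counterpart in the Wyner–Ziv result of [1].

## V. A Lower Bound for Arbitrary Codes

We prove Lemma 2 using three further lemmas. The first replaces an arbitrary code by one that sees only slots. The slot length is fixed before the error tolerance is chosen.

**Lemma 3.** *Let $(R,D)$ be achievable for $(\lambda,p)$. For all small $\Delta>0$ there are $\lambda'$ and $p'\in(0,p]$, tending to $\lambda$ and $p$ as $\Delta\downarrow0$, such that the following holds. For every $\epsilon>0$ there is a code for the source with parameters $(\lambda',p')$, on some interval $[0,n\Delta]$, such that:*

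- *its sum rate is at most $R+\epsilon$;*
- *each encoder uses only the list of occupied slots of length $\Delta$;*
- *each $A_i$ is a union of slots and misses at most $\epsilon n$ occupied slots on average;*
- *$\frac12\mathsf E[\mu(A_1)+\mu(A_2)]\le(D+2\lambda\Delta+\epsilon)n\Delta$.*

*Proof.* See Appendix. ∎

The second removes the effect of binning. The reconstructor's set $A$ may depend on both sources. The lemma finds a covering-set, almost contained in $A$, that depends on one source only.

**Lemma 4.** *Let $(X_j,Y_j)$ be IID, with a law of full support on $\{0,1\}^2$. For every $\eta>0$ there is an $\epsilon>0$ such that the following holds for all $n$. Suppose that $M$ is a function of $X^n$, that $A\subseteq\{1,\dots,n\}$ is a function of $(M,Y^n)$, and that $\mathsf E|\{j:X_j=1\}\setminus A|\le\epsilon n$. Then there is a set $B$, a function of $X^n$ alone, with*

$$B\supseteq\{j:X_j=1\},\qquad \mathsf E|B\setminus A|\le\eta n,\qquad H(B\mid M,Y^n)\le\eta n.$$

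*Proof.* See Appendix. ∎

The third charges for points as they are revealed. Points now carry real marks, and $\mathbf N(u)$ denotes the part of a marked process $\mathbf N$ with marks at most $u$.

**Lemma 5.** *Let $\mathbf N$ be Poisson of intensity $\lambda$ on $[0,T]\times(a,b]$, and let $S$ be independent of $\mathbf N$. Let $C$ be a random measurable subset of $[0,T]$ that takes finitely many values and almost surely contains the positions of all points of $\mathbf N$. Then*

$$I(C;\mathbf N\mid S)\ge\lambda\int_a^b\int_0^T\mathsf E\bigl[-\ln\Pr[x\in C\mid\mathbf N(u),S]\bigr]\,dx\,du.$$

*Proof.* Cut $(a,b]$ into pieces $(u,u+h]$ and apply the chain rule. Each piece contributes the expected divergence between the conditional law of $C$ after its points are revealed and the conditional law before.

With probability $\lambda hTe^{-\lambda hT}$ the piece has exactly one point, whose position $x$ is uniform and independent of $(\mathbf N(u),S)$. The new law is then concentrated on $\{x\in C\}$, so the divergence is at least $-\ln\Pr[x\in C\mid\mathbf N(u),S]$. In all other cases it is nonnegative.

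Summing gives a left Riemann sum of the claimed integral, multiplied by $e^{-\lambda hT}$. The integrand is nonnegative and, by Jensen's inequality, nondecreasing in $u$. Let $h\downarrow0$. ∎

*Proof of Lemma 2.* Choose $\Delta$ small, and then $\eta<1/2$ so that $(\eta+H_{\mathrm b}(\eta))/\Delta$ is small. Take $\epsilon\le\eta$ from Lemma 4 for the slot-occupancy law, which has full support. Then take a code from Lemma 3 with $R=R(D,\lambda,p)$. Write $T=n\Delta$, and write $\lambda,p$ for $\lambda',p'$ in the rest of this proof.

Apply Lemma 4 to each encoder, with the other encoder's slots as $Y^n$. This gives unions of slots $B_i\supseteq\mathbf X_i$, where $B_i$ is a function of $\mathbf X_i$. Put $C_i=A_i\cup B_i$ and $D'=D+2\eta+O(\Delta)$, the last term being the one in Lemma 3. Then, with $M=(M_1,M_2)$,

$$\tfrac12\mathsf E[\mu(C_1)+\mu(C_2)]\le D'T,\qquad H(C_i\mid M)\le nH_{\mathrm b}(\eta). \tag{6}$$

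*Marks.* Give each shared point one mark, uniform on $(p,2p]$. Give each private point a mark uniform on $[0,p]\cup(2p,1]$. Each $\mathbf X_i$ is then Poisson of intensity $\lambda$ on $[0,T]\times[0,1]$. Let $\mathcal F_u$ be generated by $\mathbf X_1(u)$ and $\mathbf X_2(u)$.

Add an independent Poisson process of intensity $(1-p)\lambda$ to $\mathbf X_1(p)$, and forget all marks. The result has the same joint law with $\mathbf X_1$ as $\mathbf X_2$ has. Since $M_1$ and $B_1$ are functions of the unmarked $\mathbf X_1$, Lemma 4 gives $H(B_1\mid M_1,\mathbf X_1(p))\le\eta n$. The same holds for the second encoder.

Together with (6), this yields

$$\begin{aligned}(R+\epsilon)T&\ge I(M;\mathcal F_p)+H(M\mid\mathcal F_p)\\&\ge I(C_1,C_2;\mathcal F_p)+H(B_1,B_2\mid\mathcal F_p)-2n\bigl(\eta+H_{\mathrm b}(\eta)\bigr).\end{aligned}$$

The patterns $\mathbf X_1(p)$ and $\mathbf X_2(p)$ are independent, and $B_1,B_2$ are conditionally independent given $\mathcal F_{2p}$. The two information terms in the last line therefore sum to at least

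$$\sum_iI(C_i;\mathbf X_i(p))+I(B_1\cap B_2;\mathcal F_{2p}\mid\mathcal F_p)+\sum_iH(B_i\mid\mathbf X_i(2p)). \tag{7}$$

*The processes.* Let $x$ be uniform on $[0,T]$ and independent of everything else. Given $x$, define

$$Z_{i,u}=\frac{\Pr[x\in B_i\mid\mathbf X_i(u)]}{D'},\qquad\tilde Z_{i,u}=\frac{\Pr[x\in C_i\mid\mathbf X_i(u)]}{D'}.$$

Let $Z_u,\tilde Z_u$ be these variables for an independent, uniformly chosen index $i$. Property (a) follows from $B_i\subseteq C_i$ and (6).

For (b), fix $i$ and $x$, and use the Wiener–Itô expansion [15, Ch. 18]. A square-integrable function of a Poisson process is an orthogonal sum $\sum_kI_k(f_k)$, with $\mathsf EI_k(f_k)^2=k!\|f_k\|^2$. Conditioning on the process in a subregion restricts each kernel $f_k$ to that subregion.

The function $\mathbf 1\{x\in B_i\}/D'-1$ does not depend on the marks, so neither do its kernels. Conditioning on $\mathbf X_i(u)$ thus multiplies $\|f_k\|^2$ by $u^k$. Averaging over $x$ and $i$ proves (b).

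*The three terms.* Apply Lemma 5 to each term of (7), recalling that $B_1\cap B_2$ contains the shared points. The first and last terms together are at least

$$2\lambda T\left((1-p)\ln\frac1{D'}+\int_0^p\mathsf E[-\ln\tilde Z_u]\,du+\int_{2p}^1\mathsf E[-\ln Z_u]\,du\right). \tag{8}$$

For $p\le u\le2p$, conditional independence given $\mathcal F_{2p}$ shows that

$$\frac{\Pr[x\in B_1\cap B_2\mid\mathcal F_u]}{D'^2}=\mathsf E[Z_{1,2p}Z_{2,2p}\mid\mathcal F_u]\le Z_{1,u}Z_{2,u}+Q_u,$$

where $Q_u=\frac12\sum_i\mathrm{Var}(Z_{i,2p}\mid\mathcal F_u)$, still with $x$ held fixed. Note that $Q_u\ge0$ and $\mathsf EQ_u=V(2p)-V(u)$.

For $\omega\ge1$ define

$$L(\zeta)=\min_{q\ge0}\{q/\omega-\ln(\zeta+q)\}.$$

Then $L(z^2)=2\ell_\omega(z)$. The function $t\mapsto L(e^t)$ has derivative $-\min(e^t/\omega,1)$, so it is concave. Therefore

$$-\ln(z_1z_2+q)\ge L(z_1z_2)-\frac q\omega\ge\ell_\omega(z_1)+\ell_\omega(z_2)-\frac q\omega.$$

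The middle term of (7) is thus at least

$$2\lambda T\left(p\ln\frac1{D'}+\int_p^{2p}\left(\mathsf E\,\ell_{\omega(u)}(Z_u)-\frac{V(2p)-V(u)}{2\omega(u)}\right)du\right). \tag{9}$$

Add (8) and (9) and divide by $2\lambda T$. The errors, including the change from $\lambda$ to $\lambda'$, total less than $\delta$ by our choice of $\Delta$, $\eta$ and $\epsilon$. This proves (c). ∎

## Appendix

*Proof of Lemma 3.* Put $w=\lambda\Delta$. Condition one slot of the original source on having at most one point. The two occupancy bits then take the values $(0,0)$, $(1,1)$, $(1,0)$, $(0,1)$ with probabilities proportional to

$$1,\quad pw,\quad(1-p)w,\quad(1-p)w.$$

This is also the unconditioned occupancy law for the parameters $(\lambda',p')$ defined by

$$\lambda'\Delta=\ln\left(1+\frac w{1+(1-p)w}\right),\qquad(1-p')\lambda'\Delta=\ln\bigl(1+(1-p)w\bigr).$$

These parameters tend to $(\lambda,p)$. Since $\lambda'\Delta\le\ln(1+w)$, concavity of the logarithm gives $p'\le p$.

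From such bits the encoders can simulate the original source, using randomness shared with each other and with the reconstructor. Independently, each slot is declared *special* with the probability that an original slot has two or more points. A special slot is filled with a shared configuration drawn from the corresponding conditional law. Every other slot $j$ has a shared uniform position $\xi_j$, and encoder $i$ puts a point there if its bit is one. The simulated pair has exactly the original law.

The encoders apply a code for the original source with tolerance $\epsilon_1$. The reconstructor includes slot $j$ in its $i$th set if the slot is special or if $\xi_j\in A_i$. Each missed occupied slot then corresponds to a missed point.

A simulated slot is nonempty with probability at most $2w$. When it is empty, $\xi_j$ is independent of the simulated patterns, and hence of $A_i$. The expected covered fraction is therefore at most $D+\epsilon_1+2w$.

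Finally, consider the covered fraction, averaged over the two sets, plus $\epsilon_1^{-1/2}$ times the total missed fraction. Fix a value of the shared randomness for which this quantity is at most its mean. For small $\epsilon_1$, the resulting deterministic code has the stated properties. ∎

*Proof of Lemma 4.* Let $\alpha\in(0,1)$ and $\theta\in(0,1/2]$ be small constants. For $S\subseteq\{1,\dots,n\}$ put

$$\pi_j^S=\Pr[X_j=1\mid M,Y^n,X_S],\qquad\Psi(S)=\frac1n\sum_j\mathsf E\,(\pi_j^S)^\theta.$$

The function $\Psi$ lies in $[0,1]$ and is nonincreasing in $S$, by Jensen's inequality. Start from the empty set, and keep adding an index as long as one lowers $\Psi$ by more than $1/(\alpha n)$. This stops at a set $S$ with $|S|\le\alpha n$ and

$$\sum_{k=1}^n\bigl(\Psi(S)-\Psi(S\cup\{k\})\bigr)\le\frac1\alpha. \tag{10}$$

Write $\pi_j=\pi_j^S$. We show that $\pi_j^\theta$ is nearly a function of $X^n$.

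Fix $j$, $k$ and the observation $(M,Y^n,X_S)$. In the next two displays, expectations are over the posterior of $X_k$. Let $\pi_j'$ be the value of $\pi_j$ when $Y_k$ is flipped.

Flipping $Y_k$ multiplies the posterior of $X^n$ by a weight $r(X_k)$ of mean one. By full support, $1/K\le r\le K$ for a constant $K$ that depends only on the law of $(X_1,Y_1)$. If $\pi_j=0$, then $\pi_j'=0$. Otherwise put $\Xi=\pi_j^{S\cup\{k\}}/\pi_j$, which has mean one. Then $\pi_j'/\pi_j=\mathsf E[r\,\Xi]\ge1/K$, and the mean value theorem gives

$$|\pi_j'^{\,\theta}-\pi_j^\theta|\le\theta K\pi_j^\theta\,\bigl|\mathsf E[r(\Xi-1)]\bigr|\le\theta K^2\pi_j^\theta\,\mathsf E|\Xi-1|.$$

For $t\ge0$, Taylor's formula gives $1+\theta(t-1)-t^\theta\ge\frac\theta4(1-t)_+^2$. Also $\mathsf E|\Xi-1|=2\,\mathsf E(1-\Xi)_+$. Hence $(\mathsf E|\Xi-1|)^2\le16(1-\mathsf E\Xi^\theta)/\theta$, and since $\pi_j\le1$,

$$(\pi_j'^{\,\theta}-\pi_j^\theta)^2\le16\theta K^4\left(\pi_j^\theta-\mathsf E\,(\pi_j^{S\cup\{k\}})^\theta\right). \tag{11}$$

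Given $X^n$, the variables $Y_k$ are independent, while $M$ and $X_S$ are fixed. The Efron–Stein inequality [16, Thm. 3.1] bounds a variance by half the sum of the mean squared changes caused by resampling one coordinate. Resampling a bit either leaves it alone or flips it. So (10) and (11) imply

$$\frac1n\sum_j\mathsf E\,\mathrm{Var}(\pi_j^\theta\mid X^n)\le\frac{8\theta K^4}\alpha\triangleq\sigma^2.$$

Put $g_j=\mathsf E[\pi_j^\theta\mid X^n]$. For a threshold $t\in[1/3,2/3]$ define

$$\hat B=\{j:\pi_j^\theta>t\},\qquad B_0=\{j:g_j>t\},\qquad B=B_0\cup\{j:X_j=1\}.$$

Averaging over $t$ shows that some $t$ gives $\mathsf E|B_0\triangle\hat B|\le3\sigma n$. Both $\hat B$ and $A$ are functions of the observation, so

$$\mathsf E|\{j:X_j=1\}\setminus\hat B|=\sum_j\mathsf E[\pi_j\mathbf 1\{j\notin\hat B\}]\le(2/3)^{1/\theta}n$$

and

$$\mathsf E|\hat B\setminus A|\le3^{1/\theta}\sum_j\mathsf E[\pi_j\mathbf 1\{j\notin A\}]\le3^{1/\theta}\epsilon n.$$

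Let $\nu=3\sigma+(2/3)^{1/\theta}$. Then $\mathsf E|B\triangle\hat B|\le\nu n$. When $\nu\le1/2$, it follows that

$$\mathsf E|B\setminus A|\le(\nu+3^{1/\theta}\epsilon)n,\qquad H(B\mid M,Y^n)\le\bigl(\alpha\ln2+H_{\mathrm b}(\nu)\bigr)n.$$

Choosing $\alpha$, then $\theta$, and then $\epsilon$ small enough makes both bounds at most $\eta n$. ∎
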